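# Orthogonal separation of variables for Einstein spaces, and the solution of the Robertson condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov, Konyaev and Matveev classified the orthogonal separating coordinates of metrics of constant curvature. We extend the classification to all metrics with parallel Ricci tensor, in every dimension and signature. This covers all Einstein metrics and all locally symmetric spaces. We also determine all diagonal metrics whose Helmholtz equation separates. The main step is to show that, in orthogonal separating coordinates, a diagonal or parallel Ricci tensor forces the whole curvature tensor to be diagonal.

## 1. Introduction

Let $g=\sum_{l=1}^n G_l\,dx_l^2$ be a smooth metric of any signature on a coordinate box. Put
$$h_l=1/G_l,\qquad \gamma_{il}=\partial_iG_l/G_l .$$
We do not use the summation convention. By Levi-Civita [12], the coordinates are *separating* for the geodesic Hamilton–Jacobi equation if and only if
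$$\partial_i\partial_jh_l+\gamma_{ij}\,\partial_jh_l+\gamma_{ji}\,\partial_ih_l=0\qquad\text{for all } i\ne j\text{ and all } l. \tag{1}$$
We then call $g$ a *Stäckel metric*. Complex-conjugate pairs of coordinates, which are allowed in [4], are treated in §7.

By Robertson [14] and Eisenhart [6], the Helmholtz equation separates if and only if, in addition, the *Robertson condition* holds: $\mathrm{Ric}_{ij}=0$ for $i\ne j$. The metric has *diagonal curvature* if $R_{ikkj}=0$ for all distinct $i,j,k$. *Einstein* means $\mathrm{Ric}=\Lambda g$ with $\Lambda$ constant.

### 1.1. Previously known results

* **Constant curvature.** The Riemannian case is due to Kalnins and Miller (see [8]). Kalnins, Miller and Reid [9] proposed a list for all signatures. Bolsinov, Konyaev and Matveev [4, Theorem 1.1] gave it an explicit form and proved it complete.
* **Diagonal curvature.** Rajaratnam and McLenaghan [13], continuing [6], classified Stäckel metrics under the assumption of diagonal curvature. This assumption is automatic for constant curvature. The Einstein equations directly give only the sums $\sum_k h_kR_{ikkj}=0$.
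* **The Robertson condition.** For $n\le3$ it is the same as diagonal curvature. Dimension four was treated by Boyer, Kalnins and Miller [5]. In arbitrary dimension, Błaszak, Domański, Sergyeyev and Szablikowski [1] solved it for monomial Stäckel matrices $(x_i^{\delta_r})$.
* **Symmetric spaces.** Bolsinov, Dullin, Matveev and Nikolayevsky [3], extending [7], showed that a Riemannian symmetric space of rank one with orthogonal separating coordinates has constant curvature.

### 1.2. Results

Partition $\{1,\dots,n\}$ into *blocks*, and let the blocks be the vertices of a rooted forest. For a block $\alpha$, let $T_\alpha$ be the union of $\alpha$ and all its descendants. Put
$$n_\alpha=|\alpha|,\quad N_\alpha=|T_\alpha|,\quad \chi_\alpha(t)=\prod_{i\in\alpha}(t-x_i),\quad \Delta_i=\prod_{j\in\alpha\setminus\{i\}}(x_i-x_j)\quad(i\in\alpha).$$
Choose a function $P_i(x_i)$ for every index $i$. For every child $\beta$ of $\alpha$ choose a function $\rho_\beta$ as follows:

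* if $n_\alpha\ge2$, then $\rho_\beta=\chi_\alpha(\lambda_\beta)$ for a constant $\lambda_\beta$;
* if $\alpha=\{i\}$, then $\rho_\beta$ is any function of $x_i$ with $\rho_\beta'\neq0$.

On a box where all $P_i,\Delta_i,\rho_\beta$ are nonzero, define the **forest metric**
$$g=\sum_{\alpha\text{ root}}g_\alpha,\qquad g_\alpha=\sum_{i\in\alpha}\frac{\Delta_i}{P_i(x_i)}\,dx_i^2+\sum_{\beta\text{ child of }\alpha}\rho_\beta\,g_\beta. \tag{2}$$
We say that $g$ is *generically* of a given form if, near every point of an open dense set, it takes that form after a change $x_i\mapsto\tilde x_i(x_i)$.

**Theorem 1.** *Every forest metric is a Stäckel metric. For a Stäckel metric $g$ the following are equivalent:*

*(a) $g$ satisfies the Robertson condition;*

*(b) $g$ has diagonal curvature;*

*(c) $g$ is generically a forest metric.*

**Theorem 2.** *Let $g$ be a Stäckel metric whose Ricci tensor is conformal Killing, that is, $(\nabla_\xi\mathrm{Ric})(\xi,\xi)=\omega(\xi)\,g(\xi,\xi)$ for some one-form $\omega$ and all $\xi$. Then $g$ has diagonal curvature. In particular this holds if $\nabla\mathrm{Ric}=0$.*

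Call a forest metric **admissible** if there are constants $\Lambda_\alpha$ such that each vertex $\alpha$ satisfies the relevant condition below. In both conditions, $\beta$ runs over the children of $\alpha$.

**(E1)** If $n_\alpha\ge2$, all $P_i$ with $i\in\alpha$ equal one polynomial $P_\alpha=c_\alpha t^{n_\alpha+1}+\cdots$ of degree at most $n_\alpha+1$, and
$$\Lambda_\alpha=-\tfrac14(N_\alpha-1)c_\alpha,\qquad P_\alpha(\lambda_\beta)=0,\qquad \Lambda_\beta=-\tfrac14(d_\beta-1)P_\alpha'(\lambda_\beta).$$
Here $d_\beta$ is the sum of $N_{\beta'}$ over all children $\beta'$ of $\alpha$ with $\lambda_{\beta'}=\lambda_\beta$.

**(E2)** If $n_\alpha=1$, choose the coordinate $s$ of this block so that its term in (2) is $\varepsilon\,ds^2$ with $\varepsilon=\pm1$. Put $u_\beta=\rho_\beta'/(2\rho_\beta)$ and $H=\sum_\beta N_\beta u_\beta$. Then
$$u_\beta'+Hu_\beta=\varepsilon\Big(\frac{\Lambda_\beta}{\rho_\beta}-\Lambda_\alpha\Big),\tag{3}$$
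$$H^2-\sum_\beta N_\beta u_\beta^2=\varepsilon\Big(\sum_\beta \frac{N_\beta\Lambda_\beta}{\rho_\beta}-(N_\alpha-2)\Lambda_\alpha\Big).\tag{4}$$

For a one-dimensional leaf, (E2) says $\Lambda_\alpha=0$. In general, (3) implies that the difference $Z$ of the two sides of (4) satisfies $Z'=-2HZ$. So the solutions of (E2) are parametrised by the initial values of $\rho_\beta,u_\beta$, subject to one algebraic equation.

**Theorem 3 (main theorem).** *In any dimension and signature, a Stäckel metric has parallel Ricci tensor if and only if it is generically an admissible forest metric. It satisfies $\mathrm{Ric}=\Lambda g$ if and only if, in addition, $\Lambda_\alpha=\Lambda$ for every root $\alpha$.*

**Corollary 4.** *A Stäckel metric is locally symmetric if and only if it is generically a forest metric in which $g_\alpha$ has constant curvature for every root $\alpha$. Hence a locally symmetric space of any rank and signature admits real orthogonal separating coordinates if and only if it is locally a product of spaces of constant curvature.*

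The new results are the implication (a)⇒(b) of Theorem 1, Theorems 2 and 3, and Corollary 4. Theorem 1.1 of [4] is the constant curvature case of Theorem 3, as we show in §6.

The equivalence (b)⇔(c) is, in recursive form, the result of [13]; we include a short proof. Equations (3) and (4) are the standard Einstein equations for a multiply warped product over an interval. Condition (E1) is related to known results on geodesically equivalent Einstein metrics [10], which we do not use.

The list in Theorem 3 is much larger than that of [4]. Through (E2) it contains the Kasner and Schwarzschild–Tangherlini metrics, and Böhm's inhomogeneous Einstein metrics on spheres [2]. For an example of (E1), take $P=-4t(t-1)(t-2)$ and $0<x_1<1<x_2<2$. Let $g',g''$ be 2-spheres of curvature $6$ in any separating coordinates. Then
$$(x_1-x_2)\Big(\frac{dx_1^2}{P(x_1)}-\frac{dx_2^2}{P(x_2)}\Big)+x_1x_2\,(g'+g'')$$
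is Einstein with $\Lambda=5$ and has nonconstant curvature.

## 2. Basic formulas

For distinct $i,j,k$ put $Q_{ijk}=\gamma_{ik}\gamma_{jk}-\gamma_{ij}\gamma_{jk}-\gamma_{ji}\gamma_{ik}$. Taking $l=k$ and $l=j$ shows that (1) is equivalent to
$$\partial_j\gamma_{ik}=Q_{ijk},\qquad \partial_j\gamma_{ij}=-\gamma_{ij}\gamma_{ji}.\tag{5}$$

We use the classical curvature formulas for a diagonal metric (see [6]). Components with four distinct indices vanish. For distinct $i,j,k$ one has $h_kR_{ikkj}=-\frac14(2\partial_j\gamma_{ik}+Q_{ijk})$. The sectional curvatures $K_{ij}=h_ih_jR_{ijji}$ satisfy
$$-4K_{ij}=h_i(2\partial_i\gamma_{ij}+\gamma_{ij}^2-\gamma_{ii}\gamma_{ij})+h_j(2\partial_j\gamma_{ji}+\gamma_{ji}^2-\gamma_{jj}\gamma_{ji})+\sum_{k\ne i,j}h_k\gamma_{ki}\gamma_{kj}.\tag{6}$$
Also $\mathrm{Ric}_{ii}=r_iG_i$, where $r_i=\sum_{j\neq i}K_{ij}$.

For a Stäckel metric, (5) gives
$$h_kR_{ikkj}=-\tfrac34\,\partial_j\gamma_{ik},\qquad \mathrm{Ric}_{ij}=-\tfrac34\sum_{k\ne i,j}\partial_j\gamma_{ik}\quad(i\neq j).\tag{7}$$
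In particular (b)⇒(a).

**Lemma 5.** *Let $g$ be a Stäckel metric and $i\ne j$. There is a nowhere zero function $W$ with $\partial_iW=\gamma_{ij}W$ and $\partial_jW=\gamma_{ji}W$. For any such $W$, put $F_l=Wh_l$. Then*
$$\partial_i\partial_jW=0,\qquad \partial_i\partial_jF_l=0\ \text{ for all } l,\qquad \partial_jF_i=\partial_iF_j=0 .$$

*Proof.* By (5), $\partial_j\gamma_{ij}=\partial_i\gamma_{ji}$, so $W$ exists. Moreover $\partial_i\partial_jW=(\partial_j\gamma_{ij}+\gamma_{ij}\gamma_{ji})W=0$. Hence $\partial_i\partial_jF_l$ is $W$ times the left side of (1). The last two identities follow from the definition of $W$. ∎

## 3. The Ricci tensor detects non-diagonal curvature

We show that a Stäckel metric with non-diagonal curvature has a pole, and that the Ricci tensor cannot cancel there. The metric is only local and smooth, so the pole is constructed algebraically. We use two standard facts.

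**(F1)** The tensor product of two field extensions of a field of characteristic zero is reduced.

**(F2)** (Rosenlicht [15]; see [11, Proposition 1.1].) Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $A_1,A_2$ be finitely generated $\Bbbk$-algebras which are domains. Then every unit of $A_1\otimes_\Bbbk A_2$ has the form $a_1\otimes a_2$.

Fact (F2) extends to arbitrary domains over $\Bbbk$, since a unit and its inverse lie in a tensor product of finitely generated subalgebras.

Throughout this section, $g$ is a Stäckel metric with $\partial_j\gamma_{ik}\neq0$ at some point, for fixed distinct $i,j,k$. Take this point as the origin and replace all functions by their Taylor series in $\mathbb C[[x_1,\dots,x_n]]$. All differential identities are preserved, and $\partial_j\gamma_{ik}$ is a nonzero series.

**Proposition 6.** *There is a field $\mathbb F\supset\mathbb C[[x_1,\dots,x_n]]$ to which the derivations $\partial_l$ extend, and a local subring $\mathbb C\subset\mathcal O\subset\mathbb F$ preserved by all $\partial_l$, with the following properties.*

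1. *The maximal ideal of $\mathcal O$ is generated by one element $z$, and $\partial_iz,\partial_jz$ are units of $\mathcal O$.*
2. *For every $l$, $G_l=z^{o_l}v_l$ with $v_l$ a unit of $\mathcal O$.*
3. *There is $\delta\in\{0,1\}$ with $o_i=o_j=\delta$ and $o_l\in\{\delta,\delta-1\}$ for all $l$.*
4. *The integer $\nu=\sum_{l\ne i,j}o_l$ is nonzero.*

*Proof.* **The ring.** Let $\Bbbk$ be an algebraic closure of the fraction field of $\mathbb C[[x_l:l\ne i,j]]$. Let $\mathbb F$ be the fraction field of $\Bbbk[[x_i,x_j]]$. For $l\ne i,j$, the derivation $\partial_l$ extends uniquely to $\Bbbk$, then coefficientwise to $\Bbbk[[x_i,x_j]]$, and then to $\mathbb F$.

All $n$ derivations preserve the subfields $E_i=\Bbbk((x_i))$ and $E_j=\Bbbk((x_j))$. So they preserve the subring $A\subset\mathbb F$ generated by $E_i$ and $E_j$. Comparing coefficients of powers of $x_i$ shows that $E_i,E_j$ are linearly disjoint over $\Bbbk$. Thus $A\cong E_i\otimes_\Bbbk E_j$.

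**Sums $a+b$.** By Lemma 5, each $F\in\{W,F_1,\dots,F_n\}$ is a nonzero element $a+b$ with $a\in E_i$ and $b\in E_j$. If $a$ or $b$ lies in $\Bbbk$, then $F$ is a unit of $A$. In particular $F_i$ and $F_j$ are units.

Suppose $F$ is not a unit. Then $a,b\notin\Bbbk$, which has two consequences.

* The derivatives $\partial_iF\in E_i$ and $\partial_jF\in E_j$ are nonzero, so they are units of $A$.
* The elements $a,b$ are transcendental over $\Bbbk$. The maps $t\mapsto a$ and $t\mapsto -b$ give $A/FA\cong E_i\otimes_{\Bbbk[t]}E_j=E_i\otimes_{\Bbbk(t)}E_j$, which is reduced by (F1).

Thus $FA$ is a radical ideal in every case.

**The pole.** Suppose $WA=F_kA$. Then $G_k=W/F_k$ is a unit of $A$. By (F2) it is the product of an element of $E_i$ and an element of $E_j$. This gives $\partial_j\gamma_{ik}=0$, a contradiction.

So one of $W,F_k$, call it $z$, generates an ideal not containing the other. Since $zA$ is radical, some prime $\mathfrak p$ minimal over $zA$ does not contain the other element either. Let $\mathcal O=A_{\mathfrak p}$. By the quotient rule it is preserved by all $\partial_l$. The ring $\mathcal O/z\mathcal O$ is reduced and has exactly one prime ideal, so it is a field. Hence $z\mathcal O$ is the maximal ideal. As $z$ is not a unit of $A$, property 1 follows from the first bullet above.

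**The orders.** Let $F\in\{W,F_1,\dots,F_n\}$. If $F\notin\mathfrak p$, it is a unit of $\mathcal O$. If $F\in\mathfrak p$, write $F=zv$ with $v\in\mathcal O$. Then $\partial_iF=v\,\partial_iz+z\,\partial_iv$ is a unit, so $v$ is a unit.

Therefore, up to units, $W=z^\delta$ and $F_l=z^{e_l}$, where $\delta,e_l\in\{0,1\}$, $e_i=e_j=0$ and $e_k\ne\delta$. Setting $o_l=\delta-e_l$ gives properties 2 and 3. The $o_l$ are all $\ge0$ if $\delta=1$, and all $\le0$ if $\delta=0$. Since $o_k\neq0$, property 4 follows. ∎

Write $z_m=\partial_mz\in\mathcal O$. By property 2, for all indices $l,m,m'$ we have the following congruences in $\mathcal O$:
$$z\gamma_{ml}\equiv o_lz_m,\qquad z^2\,\partial_{m'}\gamma_{ml}\equiv-o_lz_mz_{m'}\pmod z.\tag{8}$$

**Proof of (a)⇒(b) in Theorem 1.** If the curvature is not diagonal, Proposition 6 applies by (7). Then (7) and (8) give
$$z^2\,\mathrm{Ric}_{ij}\equiv\tfrac34\nu z_iz_j\pmod z.\tag{9}$$
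The right side is a unit. So $\mathrm{Ric}_{ij}$ has a nonzero Taylor series, and (a) fails. ∎

**Proof of Theorem 2.** Suppose the curvature is not diagonal, and apply Proposition 6.

*Step 1: the leading term of* Ric. Put $y_m=z^\delta h_mz_m^2$. It lies in $\mathcal O$ by property 3. For $a\in\{i,j\}$ and $l\ne a$, formulas (6) and (8) show that $z^{2+\delta}K_{al}\in\mathcal O$ and
$$4z^{2+\delta}K_{al}\equiv o_l(2-o_l+2\delta)\,y_a+\Big[\delta(2-\delta+o_l)\,y_l-\delta o_l\sum_{m\ne l}y_m\Big]\pmod z .$$
In all four cases allowed by property 3, $o_l(2-o_l+2\delta)=3o_l$.

For $l\neq i,j$ the bracket is the same for $a=i$ and $a=j$. The remaining summand $K_{ij}$ is common to $r_i$ and $r_j$. Since $v_ay_a=z_a^2$, there is a single $B\in\mathcal O$ with
$$z^2\,\mathrm{Ric}_{aa}\equiv\tfrac34\nu z_a^2+Bv_a\pmod z\qquad(a=i,j).\tag{10}$$

Let $\xi=\xi^i\partial_i+\xi^j\partial_j$, where $\xi^i,\xi^j$ are constant indeterminates. Put
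$$q=v_i(\xi^i)^2+v_j(\xi^j)^2=z^{-\delta}g(\xi,\xi),$$
and let $J$ be the ideal $(z,q)$ of $\mathcal O[\xi^i,\xi^j]$. By (9) and (10),
$$S:=z^2\,\mathrm{Ric}(\xi,\xi)\equiv\tfrac34\nu\,\xi(z)^2\pmod J .$$
By (7), (8) and (10), we also have $z^2\mathrm{Ric}_{la}\in\mathcal O$ for $a\in\{i,j\}$ and every $l$.

*Step 2: the leading term of* ∇Ric. With $\xi^l=0$ for $l\ne i,j$, the Christoffel symbols of a diagonal metric give
$$(\nabla_\xi\xi)^l=\xi^l\sum_{a=i,j}\gamma_{al}\xi^a-\tfrac12h_l\sum_{a=i,j}\gamma_{la}G_a(\xi^a)^2 .$$
By (8), $z(\nabla_\xi\xi)^l\equiv\delta\,\xi(z)\xi^l-\frac12\delta\,(z^\delta h_l)z_l\,q\pmod z$. Hence $z\nabla_\xi\xi\equiv\delta\,\xi(z)\,\xi \pmod J$. Therefore
$$
\begin{aligned}
z^3(\nabla_\xi\mathrm{Ric})(\xi,\xi)&=z\,\xi(S)-2\xi(z)S-2(z^2\mathrm{Ric})(z\nabla_\xi\xi,\xi)\\
&\equiv-\tfrac32(1+\delta)\,\nu\,\xi(z)^3\pmod J .
\end{aligned}\tag{11}
$$

*Step 3: the contradiction.* By hypothesis, the left side of (11) equals $\ell q$ for a linear form $\ell$ over $\mathbb F$. The coefficients of $(\xi^i)^3$ and $(\xi^j)^3$ show that $\ell$ has coefficients in $\mathcal O$. So $\xi(z)^3\in J$.

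Thus, over the field $\mathcal O/z\mathcal O$, the form $q$ divides $(z_i\xi^i+z_j\xi^j)^3$. By unique factorisation, $q$ is a nonzero multiple of $(z_i\xi^i+z_j\xi^j)^2$. This is impossible, because $q$ has no mixed term while $z_iz_j\ne0$ in this field. ∎

## 4. The normal form: end of the proof of Theorem 1

By (5) and (7), $g$ is a Stäckel metric with diagonal curvature if and only if, for all distinct indices,
$$\gamma_{ij}\text{ depends only on }x_i,x_j,\qquad \partial_j\gamma_{ij}=-\gamma_{ij}\gamma_{ji},\tag{12}$$
$$\gamma_{ik}\gamma_{jk}=\gamma_{ij}\gamma_{jk}+\gamma_{ji}\gamma_{ik}.\tag{13}$$

**Forest metrics satisfy (12) and (13).** Let $i\in\alpha$ and $k\ne i$. From (2):

* $\gamma_{ik}=0$ if $k\notin T_\alpha$;
* $\gamma_{ik}=1/(x_i-x_k)$ if $k\in\alpha$;
* $\gamma_{ik}=\partial_i\rho_\beta/\rho_\beta$ if $k\in T_\beta$ for a child $\beta$. This depends only on $x_i$, and equals $1/(x_i-\lambda_\beta)$ when $n_\alpha\geq2$.

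This gives (12). For (13) there are three cases. If $i,j$ lie in one block, (13) is trivial or a partial fraction identity. If their blocks are incomparable, all terms vanish. If, say, the block of $j$ is a proper descendant of that of $i$, then (13) reads $\gamma_{jk}(\gamma_{ik}-\gamma_{ij})=0$, which holds.

So forest metrics are Stäckel metrics, and (c)⇒(b) follows by continuity.

**Proof of (b)⇒(c).** Every point of an open dense set has a box neighbourhood on which each $\gamma_{ij}$, $i\neq j$, vanishes either identically or nowhere. We work on such a box.

Following [4, §2.2], write $i\preccurlyeq j$ if $i=j$ or $\gamma_{ij}\ne0$. By (13) this relation is transitive, and any two predecessors of an index are comparable. Its equivalence classes are therefore the blocks of a rooted forest. For $i\in\alpha$ we have $i\preccurlyeq k$ if and only if $k\in T_\alpha$.

Let $i\in\alpha$, let $\beta$ be a child of $\alpha$, and let $j\in\beta$. Since $\gamma_{ji}=0$, (12) shows that $\gamma_{ij}$ depends only on $x_i$, and (13) gives
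$$\gamma_{ik}=\gamma_{ij}\qquad\text{for all }k\in T_\beta.\tag{14}$$
If $\alpha=\{i\}$, put $\rho_\beta=\exp\int\gamma_{ij}\,dx_i$.

Now let $n_\alpha\ge2$, say $1,2\in\alpha$. By (12) and Lemma 5, we may take $W=\sigma_1(x_1)-\sigma_2(x_2)$ for this pair. Then
$$\gamma_{12}=\frac{\sigma_1'}{\sigma_1-\sigma_2},\qquad \gamma_{21}=\frac{\sigma_2'}{\sigma_2-\sigma_1}.$$
For distinct $i,j\in\alpha$ and $k\in T_\alpha\setminus\{i,j\}$, equation (13) reads
$$1=\gamma_{ij}/\gamma_{ik}+\gamma_{ji}/\gamma_{jk}.\tag{15}$$
For $(i,j)=(1,2)$ this says
$$\sigma_1-\sigma_1'/\gamma_{1k}=\sigma_2-\sigma_2'/\gamma_{2k}.$$
The left side depends only on $x_1,x_k$, and the right side only on $x_2,x_k$. So both equal a function $\sigma_k(x_k)$.

Thus $\gamma_{1k}=\sigma_1'/(\sigma_1-\sigma_k)$ for all $k\in T_\alpha\setminus\{1\}$, and (12) gives $\gamma_{k1}=\sigma_k'/(\sigma_k-\sigma_1)$. It follows that $\sigma_k'\ne0$ for $k\in\alpha$, and that $\sigma_k$ is constant for $k\in T_\alpha\setminus\alpha$. By (14) this constant takes a single value $\lambda_\beta$ on each $T_\beta$. Finally, (15) with $i=1$ gives
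$$\gamma_{jk}=\frac{\sigma_j'}{\sigma_j-\sigma_k}\qquad(j\in\alpha,\ k\in T_\alpha\setminus\{j\}).$$
Take the $\sigma_j$, $j\in\alpha$, as new coordinates.

After doing this in all blocks, $g$ has the same $\gamma_{ik}$, $i\ne k$, as the forest metric with these data and all $P_k=1$. So the ratio of the $k$-th coefficients of the two metrics depends only on $x_k$. Absorbing it into $P_k$ completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Let $g$ be a Stäckel metric with $\nabla\mathrm{Ric}=0$. By Theorems 2 and 1, it is generically a forest metric. When Ric is diagonal,
$$(\nabla_k\mathrm{Ric})_{ll}=G_l\,\partial_kr_l,\qquad(\nabla_j\mathrm{Ric})_{ij}=\tfrac12\gamma_{ij}G_j(r_i-r_j)\quad(i\ne j).$$
If $i$ lies in a root block $\alpha$, then $\gamma_{ij}\ne0$ for all other $j\in T_\alpha$. So each factor $g_\alpha$ of the direct product (2) is Einstein. Conversely, a product of Einstein metrics has parallel Ricci tensor, and it is Einstein exactly when the constants agree.

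Theorem 3 now follows, by induction over the forest, from the next statement.

**Proposition 7.** *Let $\alpha$ be any vertex. The metric $g_\alpha$ is Einstein with constant $\Lambda_\alpha$ if and only if the metrics $g_\beta$ of its children are Einstein, with constants $\Lambda_\beta$ such that (E1) or (E2), as appropriate, holds at $\alpha$.*

*Proof.* Here $h_l,K_{ij},r_l$ refer to $g_\alpha$, and $K^\beta_{ij},r^\beta_l$ refer to $g_\beta$. Put $\hat K_{ij}=K^\beta_{ij}/\rho_\beta$ if $i,j$ lie in the same $T_\beta$, and $\hat K_{ij}=0$ for all other pairs. By (6),
$$K_{ij}=\hat K_{ij}-\tfrac14\sum_{k\in\alpha}h_k\gamma_{ki}\gamma_{kj}\qquad(i,j\in T_\alpha\setminus\alpha).\tag{16}$$

**Case $n_\alpha=1$.** Give the coordinate $s$ the index $0$. For distinct $i\in T_\beta$ and $j\in T_{\beta'}$, where possibly $\beta=\beta'$, formulas (6) and (16) give
$$K_{0i}=-\varepsilon(u_\beta'+u_\beta^2),\qquad K_{ij}=\hat K_{ij}-\varepsilon u_\beta u_{\beta'}.\tag{17}$$
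Hence
$$r_0=-\varepsilon\sum_\beta N_\beta(u_\beta'+u_\beta^2),\qquad r_i=\frac{r_i^\beta}{\rho_\beta}-\varepsilon(u_\beta'+Hu_\beta).$$
The functions $r_i^\beta$ do not depend on $s$. So $r_i=\Lambda_\alpha$ for all $i\in T_\beta$ if and only if all $r^\beta_i$ equal one constant $\Lambda_\beta$ and (3) holds. Given (3), the equation $r_0=\Lambda_\alpha$ is equivalent to (4).

**Case $n_\alpha\ge2$.** Write $\chi=\chi_\alpha$ and $N=N_\alpha$. Put $\sigma_j=x_j$ for $j\in\alpha$, and $\sigma_j=\lambda_\beta$ for $j\in T_\beta$. For $k\in\alpha$ we have $h_k=P_k(x_k)/\Delta_k$ and $\gamma_{kj}=1/(x_k-\sigma_j)$ for $j\neq k$. Define
$$\varphi=\sum_{k\in\alpha}h_k,\qquad\psi_\beta=\sum_{k\in\alpha}\frac{h_k}{x_k-\lambda_\beta}.$$
For $i\in\alpha$, the first term on the right of (6) equals $\partial_i\big(h_i/(x_i-\sigma_j)\big)$. Also $\partial_ih_k=h_k/(x_k-x_i)$ for $k\in\alpha\setminus\{i\}$. Therefore, for $i\in\alpha$,
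$$-4K_{ij}=\partial_i\partial_j\varphi\quad(j\in\alpha\setminus\{i\}),\qquad-4K_{ij}=\partial_i\psi_\beta\quad(j\in T_\beta).\tag{18}$$
Summing (1) over $l\in\alpha$ gives
$$(x_i-x_j)\,\partial_i\partial_j\varphi=\partial_i\varphi-\partial_j\varphi\qquad(i\ne j\text{ in }\alpha).\tag{19}$$

In Steps 1–3, assume $r_i=\Lambda_\alpha$ for all $i\in\alpha$.

*Step 1: $\varphi$ is a polynomial.* Put $\theta=\sum_{j\in\alpha}\partial_j\varphi+\sum_\beta N_\beta\psi_\beta$. By (18) the assumption reads
$$\partial_i^2\varphi=\partial_i\theta+4\Lambda_\alpha\qquad(i\in\alpha).$$
Fix $i\ne j$ in $\alpha$ and let $f=\partial_i\partial_j\varphi$. Then $\partial_if=\partial_i\partial_j\theta=\partial_jf$. Applying $\partial_i\partial_j$ to (19) gives
$$(x_i-x_j)\,\partial_i\partial_jf=2(\partial_if-\partial_jf)=0.$$
So $\partial_i^2f=\partial_i\partial_jf=0$. Applying $\partial_i^3$ to (19) now gives
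$$\partial_i^4\varphi=(x_i-x_j)\,\partial_i^3f+4\,\partial_i^2f=0.$$
Thus $\varphi$ is a polynomial of degree at most $3$ in each variable.

*Step 2: the $P_k$ are one polynomial.* We have
$$P_k(x_k)=\Delta_k\varphi-\sum_{l\in\alpha\setminus\{k\}}P_l(x_l)\,\Delta_k/\Delta_l .$$
Each $\Delta_k/\Delta_l$ is a polynomial of degree $n_\alpha-2$ in $x_k$. Freezing the other variables shows that $P_k$ is a polynomial of degree at most $n_\alpha+2$.

Hence $\varphi=\sum_kP_k(x_k)/\Delta_k$ is an identity of rational functions. Since $\varphi$ has no pole along $x_k=x_l$, we get $P_k=P_l$. Write the common polynomial as $P=p\,t^{n_\alpha+2}+c\,t^{n_\alpha+1}+\cdots$.

*Step 3: the conditions on $P$.* Whenever all $P_k$ equal a polynomial $P$, formulas (16) and (18) combine into
$$-4(K_{ij}-\hat K_{ij})=\sum_{k\in\alpha}\operatorname*{Res}_{t=x_k}\frac{P(t)}{\chi(t)(t-\sigma_i)(t-\sigma_j)}\qquad(i\ne j\text{ in }T_\alpha).\tag{20}$$
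The sum of all finite residues of this function is $c+p(e+\sigma_i+\sigma_j)$, where $e=\sum_{k\in\alpha}x_k$. Fix $i\in\alpha$ and sum (20) over $j$:
$$-4\Lambda_\alpha=(N-1)c+p\Big((N-1)(e+x_i)+\sum_{j\ne i}\sigma_j\Big)-\sum_\beta\frac{N_\beta P(\lambda_\beta)}{\chi(\lambda_\beta)(\lambda_\beta-x_i)} .$$
This is an identity of rational functions. The absence of a pole at $x_i=\lambda_\beta$ gives $d_\beta P(\lambda_\beta)=0$. The coefficient of $x_i$ then gives $2(N-1)p=0$. Hence
$$\deg P\le n_\alpha+1,\qquad P(\lambda_\beta)=0,\qquad\Lambda_\alpha=-\tfrac14(N-1)c.\tag{21}$$

*Step 4: the remaining equations.* Now assume only that all $P_k$ equal a polynomial $P$ satisfying (21). If $i,j\notin\alpha$ and $\sigma_i=\sigma_j=\lambda$, then (20) gives
$$K_{ij}=-\frac c4+\hat K_{ij}+\frac{P'(\lambda)}{4\chi(\lambda)}.\tag{22}$$
For all other pairs it gives $K_{ij}=-c/4$. So $r_i=\Lambda_\alpha$ for $i\in\alpha$, while
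$$r_i=\Lambda_\alpha+\frac1{\rho_\beta}\Big(r_i^\beta+\tfrac14(d_\beta-1)P'(\lambda_\beta)\Big)\qquad(i\in T_\beta).$$
Thus $g_\alpha$ is Einstein exactly when each $g_\beta$ is Einstein with the constant prescribed in (E1). Together with Steps 1–3, this proves both directions. ∎

## 6. Symmetric spaces and constant curvature

**Proof of Corollary 4.** Products of spaces of constant curvature are locally symmetric and admit separating coordinates.

Conversely, let $g$ be a Stäckel metric with $\nabla R=0$. By Theorem 3 it is generically an admissible forest metric. Since the curvature is diagonal, for distinct $i,j,k$ we have
$$(\nabla_jR)_{ikkj}=\tfrac12\gamma_{ij}G_jG_k\,(K_{ik}-K_{jk}).$$
Take $i$ in a root block $\alpha$. Then $K_{ij}=K_{jk}=K_{ik}$ for all distinct $j,k\in T_\alpha\setminus\{i\}$. So all coordinate planes of $g_\alpha$ have the same sectional curvature. As $g_\alpha$ is Einstein with diagonal curvature, it has constant curvature.

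The last sentence of the corollary follows because a connected locally symmetric space is locally homogeneous. ∎

**Recovering [4, Theorem 1.1].** Suppose $g_\alpha$ has constant curvature $\kappa$. If $n_\alpha\ge2$, then (E1) already gives the polynomial form of the block.

Let $n_\alpha=1$, and let $\beta$ be a child. By (17), $u_\beta'+u_\beta^2=-\varepsilon\kappa$, and $u_\beta u_{\beta'}=-\varepsilon\kappa$ for every other child $\beta'$. Hence
$$\rho_\beta''/\rho_\beta'=u_\beta+u_{\beta'}=\rho_{\beta'}''/\rho_{\beta'}' .$$
So all warping functions at $\alpha$ are affine in $x=-\rho_\beta$. After rescaling the fibre metrics, each has the form $\lambda-x$. Moreover $C=\rho_\beta(\varepsilon u_\beta^2+\kappa)$ is constant, so $\varepsilon\,ds^2=dx^2/P_\alpha(x)$ with $P_\alpha=-4\kappa x^2-4Cx$. For a one-dimensional leaf, a polynomial $P_\alpha$ with any prescribed $c_\alpha$ is obtained by reparametrisation.

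In this form, (20) holds also for $n_\alpha=1$. For $N_\alpha\geq 2$, formulas (20) and (22) show that $g_\alpha$ has constant curvature $\kappa$ if and only if:

* $c_\alpha=-4\kappa$, and $P_\alpha(\lambda_\beta)=0$ for all children $\beta$;
* each $g_\beta$ has constant curvature $-\frac14P_\alpha'(\lambda_\beta)$;
* $P_\alpha'(\lambda)=0$ whenever two children carry the same label $\lambda$.

A product of several trees has constant curvature if and only if each is flat. By induction these are exactly conditions (i)–(iii) of [4, §1.1].

## 7. Complex coordinates

As in [4], one may allow conjugate pairs $w,\bar w$ among the separating coordinates, with the corresponding rows of the Stäckel matrix holomorphic in $w$ and in $\bar w$. Treat $w,\bar w$ as independent variables. The box becomes a product of intervals and discs, and the $G_l$ are smooth complex-valued functions, holomorphic in the disc variables. A curvature identity holds there if and only if it holds on the real slice.

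Sections 2–6 apply to such functions. The only point to check is that the changes of variables in §4 respect the real structure.

The equations $\gamma_{jk}=\sigma_j'/(\sigma_j-\sigma_k)$ determine the $\sigma_j$ of a block up to a common affine substitution. If conjugation exchanges two blocks, choose their functions $\sigma_j$ conjugate to each other. If it preserves a block, it acts on the $\sigma_j$ by a permutation and an antiholomorphic affine involution of $\mathbb C$. Every such involution is affinely conjugate to $t\mapsto\bar t$. So the new coordinates can be chosen real or in conjugate pairs.

Thus Theorems 1–3 and the first sentence of Corollary 4 hold in this setting, with complex data allowed. Conjugation may then exchange two trees of the forest.
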